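\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Cr}{cr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\res}{res}
\newtheorem{theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Remark}[Proposition]{Remark}

\title{Counting the Log-critical loci of planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Log-critical loci of plane curves of degree $d$ fall into $d^{\,d^2+o(d^2)}$ topological types, and obtain the corresponding result on every toric surface. The exponent matches the purely topological upper bound. As a consequence, patchworking small pieces produces a vanishing proportion of the types. We also prove a universality theorem: every bipartite graph of size at most $cd^2$, with prescribed genera, is an induced subgraph of the dual graph of a Log-critical locus of degree $d$. Finally, we show that the bounds of Lang, Shapiro and Shustin on contours of amoebas have the correct order of growth.
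\end{abstract}

\maketitle

\section{Introduction}

Hilbert's sixteenth problem asks for the possible arrangements of the ovals of a smooth real plane curve of degree $d$. No complete list is known beyond degree $7$. The size of the list is better understood: Orevkov and Kharlamov \cite{OK} proved that its logarithm has order $d^2$.\smallskip

Lang \cite{L19} proposed a counterpart of this problem for complex curves. Consider the map
\[
\Log:(\bC^*)^2\to\bR^2,\qquad (z,w)\mapsto(\log|z|,\log|w|).
\]
The closure of the set of critical points of $\Log$ on a curve $C\subset\bC P^2$ is the \emph{Log-critical locus} $\Cr(C)$. The critical values form the \emph{contour} of the amoeba of $C$. For a generic curve, $\Cr(C)$ is a disjoint union of circles. Question 2 of \cite{L19} asks which topological pairs $(C,\Cr(C))$ occur in a given degree, and more generally in a given linear system on a toric surface. The two problems are linked by an observation of Mikhalkin \cite{Mikh}: the set $\Cr(C)$ is the preimage of $\bR P^1$ under the logarithmic Gauss map, and so it contains the real part of a real curve.\smallskip

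This description imposes two constraints. The locus $\Cr(C)$ divides $C$ into a positive and a negative part, and it has at most $d^2$ components. Earlier constructions mainly concern the number of components. Simple Harnack curves have $\binom{d-1}{2}+1$ of them \cite{Mikh}. Lang \cite{L19} obtained all values from $\binom{d+1}{2}$ to $d^2$ by perturbing unions of lines. Lang and Renaudineau \cite{LR} extended Viro's patchworking \cite{Viro} to Log-critical loci and deduced all values from $1$ to $\binom{d-1}{2}+1$. These results leave open whether the pairs $(C,\Cr(C))$ are as scarce as real curves, or as abundant as the two constraints permit.\smallskip

We settle this at the level of logarithmic asymptotics. By Theorem \ref{thm:count}, the number of pairs in degree $d$ is
\[
\exp\big((1+o(1))\,d^2\log d\big).
\]
The same formula, with the same constant, counts all systems of circles that satisfy the two constraints on a surface of genus $\binom{d-1}{2}$. No restriction of algebraic origin can therefore affect the leading term. Theorem \ref{thm:universal} is a statement about individual configurations: any incidence pattern of components of $C\setminus\Cr(C)$, with any genera, occurs in the least conceivable degree up to a constant factor. Theorem \ref{thm:contour} determines, up to a constant factor, how often a contour can meet a line and how many cusps it can have.\smallskip

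The proofs start from a degeneration of $C$ to a multiple of the binomial curve $z=w^k$, with $k$ proportional to $d$. Near this curve, the logarithmic Gauss map of $C$ imitates the ordinary Gauss map of an affine curve whose degree has order $d^2$ in $x$ and is bounded in $y$. We split the affine curve into graphs of rational functions, called floors. On each floor, the critical locus is made to cut out many thin stripes, which are horizontal on even floors and vertical on odd ones. A neck between two floors then meets one stripe of each kind, so the topology of the pair records both coordinates of the neck. To reach the sharp constant, almost every coefficient of the curve must be spent on the position of a neck. The main difficulty is to keep the necks from destroying the stripes, which they greatly outnumber. We overcome it by placing the necks along sets of low discrepancy and adjusting them at random.\smallskip

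Several tools are borrowed. The linear algebra of Section \ref{sec:binomial} is that of the valuations studied in \cite{AHKSW}. Floor decompositions come from \cite{Viro,BM}, and Proposition \ref{prop:floors} is an affine relative of the gluing results of \cite{L19,LR}. Nets and the Koksma--Hlawka inequality come from numerical integration, see \cite{Nie}.

\tableofcontents

\section{Setting}

\subsection{Log-critical locus and dual graph}

Let $\Delta$ be a two-dimensional lattice polygon with Euclidean area $\vol(\Delta)$ and with $g(\Delta)$ interior lattice points. Let $|\cL_\Delta|$ be the corresponding linear system on the toric surface $X_\Delta$. Suppose that $f$ has Newton polygon $\Delta$ and defines a smooth curve $C$ transverse to the toric divisors. Then $C$ has genus $g(\Delta)$, the logarithmic Gauss map $\gamma=[z\partial_zf:w\partial_wf]$ has degree $2\vol(\Delta)$, and $\Cr(C)=\gamma^{-1}(\bR P^1)$, see \cite{Mikh}. We call $C$ \emph{generic} if moreover $\Cr(C)$ is smooth. Generic curves are dense in $|\cL_\Delta|$ by \cite[Theorem 1]{L19}. We write $N(\Delta)$ for the number of homeomorphism types of pairs $(C,\Cr(C))$ with $C$ generic.

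A \emph{region} of a generic curve is a component of $C\setminus\Cr(C)$. The \emph{dual graph} has one vertex for each region, weighted by its genus, and one edge for each component of $\Cr(C)$. It is connected and bipartite, may have multiple edges, and is a complete invariant of the pair. It has at most $2\vol(\Delta)$ edges. Its first Betti number and its weights add up to $g(\Delta)$.

\begin{Lemma}\label{lem:upper}
Let $g\le a$. There are at most $a^ge^{O(a)}$ connected weighted graphs with at most $a$ edges whose first Betti number and weights add up to $g$.
\end{Lemma}

\begin{proof}
A spanning tree and the weights can be chosen in $e^{O(a)}$ ways. The other edges form a multiset of at most $g$ pairs of vertices. There are at most $\binom{(a+1)^2+g}{g}\le a^ge^{O(a)}$ such multisets.
\end{proof}

\subsection{Patterns}

Let $F(x,y)$ be holomorphic. On the curve $\{F=0,\ dF\ne0\}$, the slope $dy/dx$ is a map to $\bC P^1$. A \emph{region} of $F$ is a component of the set where the slope is not in $\bR P^1$. Its \emph{sign} is that of $\Im(dy/dx)$. A region is \emph{tame} if it is relatively compact in this curve and the slope has no critical point on its boundary. A \emph{pattern} is a finite union of closures of tame regions, together with its decomposition into regions.

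Patterns are preserved by translations and by real linear changes of coordinates. They are also \emph{stable}: if $\widetilde F$ is close to $F$ near a pattern, then $\widetilde F$ has a homeomorphic pattern nearby. Indeed, the curve and its slope undergo a $C^1$-small deformation, and the slope is transverse to $\bR P^1$ along the pattern.

In the coordinates $(\log z,\log w)$, the locus $\Cr(C)$ is the set where the slope lies in $\bR P^1$. A pattern in these coordinates that embeds in a generic curve $C$ thus consists of regions of $C$. It gives an induced subgraph of the dual graph.

\subsection{Nets}\label{sec:nets}

Let $Q=\{x\in\bC: |\Re x|\le1,\ |\Im x|\le1\}$ and $n=b^r$. Divide $Q$ into $n^2$ equal squares. A \emph{net} is a set of $n$ centres of these squares with the following property: for each $0\le s\le r$, every box of the subdivision of $Q$ into $b^{r-s}$ equal columns and $b^s$ equal rows contains exactly one of the points. By \cite[Theorem 10]{BF}, the number of nets is
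\begin{equation}\label{eq:nets}
(b!)^{rn/b}\ge n^ne^{-rn}.
\end{equation}

In any rectangle with sides parallel to the axes, the numbers of points of two nets differ by at most $4rb$. To see this, take first a rectangle that shares the lower left corner of $Q$. Expanding its width in base $b$ cuts it into at most $rb$ vertical strips. Each strip consists of whole boxes and a part of one box, so it contributes at most $1$ to the difference. The general case follows by inclusion and exclusion.

\section{Main results}

\begin{theorem}\label{thm:count}
Let $\Delta$ be a two-dimensional lattice polygon and put $g=g(d\Delta)$. As $d\to\infty$,
\[
\log N(d\Delta)=(1+o(1))\,g\log g .
\]
In particular, generic curves of degree $d$ in $\bC P^2$ realise $d^{\,d^2+o(d^2)}$ topological pairs $(C,\Cr(C))$.
\end{theorem}

The pair is constant in a connected family of generic curves. Hence the space of generic curves has at least $g^{g+o(g)}$ components. The theorem also measures the reach of patchworking.

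\begin{Corollary}\label{cor:patchwork}
The patchworking theorem \cite[Theorem 1]{LR}, applied to subdivisions of $d\Delta$ into polygons of area at most $A$, produces at most $A^ge^{O(g)}$ topological pairs. For fixed $\eps>0$ and $A=d^{2-\eps}$, their proportion among all $N(d\Delta)$ pairs tends to $0$.
\end{Corollary}

The \emph{size} of a graph with weights in $\bZ_{\ge0}$ is the sum of its number of vertices, its number of edges and its weights.

\begin{theorem}\label{thm:universal}
For every two-dimensional lattice polygon $\Delta$ there is $c>0$ with the following property. Every weighted bipartite graph of size at most $cd^2$, multiple edges allowed, is an induced subgraph of the dual graph of a generic curve in $|\cL_{d\Delta}|$.
\end{theorem}

\begin{Remark}
The order $d^2$ is optimal, since the whole dual graph has size $O(d^2)$. The theorem prescribes the genera of the chosen regions and the number of circles shared by any two of them. It does not control the rest of the curve. The complete list of pairs in a given degree remains unknown.
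\end{Remark}

The \emph{$\bR$-degree} of the contour of a hypersurface in $(\bC^*)^n$ is the largest number of points in which it meets a transverse line. Lang, Shapiro and Shustin \cite{LSS} proved that in degree $d$ it is at most
\[
2^{2n+(n-1)(n-2)/2}\,d^{n+1}\big(4dn+2(n-1)^2-1\big)^{n-1}=O(d^{2n}).
\]
For generic plane curves they bounded the number of cusps of the contour by $8d^4$, see also \cite{Nis2}. Both exponents are optimal.

\begin{theorem}\label{thm:contour}
For every $n\ge2$ there is $c>0$ such that, for all large $d$, some hypersurface of degree $d$ in $(\bC^*)^n$ has a contour of $\bR$-degree at least $cd^{2n}$. For $n=2$, there is also a generic curve of degree $d$ whose contour has at least $cd^4$ cusps.
\end{theorem}

\begin{Remark}
In particular, the bound $d(2d-1)^{n-1}$ on the $\bR$-degree asserted in the preprint \cite{Nis1} does not hold.
\end{Remark}

\section{Two degenerations}

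\subsection{Degeneration along a binomial curve}\label{sec:binomial}

Fix an integer $k\ge1$. For $l\ge0$, let $\kappa_l$ be the number of lines $\{ki+j=a\}$ that contain more than $l$ lattice points $(i,j)$ of $d\Delta$. The sequence $(\kappa_l)$ is non-increasing, and its sum is the number of lattice points of $d\Delta$. We have $\kappa_0=O(dk)$, and each line contains $O(1+d/k)$ of these points. Taking for $k$ a small multiple of $d$, we obtain the following. For every $\delta>0$ there is $L$ such that, for all large $d$, some $k$ satisfies
\begin{equation}\label{eq:kappa}
\kappa_0\le\delta g,\qquad \kappa_L=0,\qquad \textstyle\sum_l\kappa_l\ge g .
\end{equation}

\begin{Proposition}\label{prop:transfer}
Let $F=\sum_l P_l(x)y^l$ with $\deg P_l<\kappa_l$ for all $l$. Then every pattern of $F$ occurs in a generic curve of $|\cL_{d\Delta}|$.
\end{Proposition}

\begin{proof}
Put $z=e^{kX+Y}$ and $w=e^X$, so that $z^iw^j=e^{aX}(e^{Y})^i$ with $a=ki+j$. By the Vandermonde determinant, the span of $s$ distinct exponentials in one variable contains a function with any prescribed Taylor expansion up to order $s-1$. A line with more than $l$ lattice points therefore provides a function $e^{aX}(Y^l+O(Y^{l+1}))$. Combining the $\kappa_l$ such lines gives, for each $s<\kappa_l$, a Laurent polynomial supported in $d\Delta$ that equals
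\[
\big(X^s+O(X^{s+1})\big)Y^l+O(Y^{l+1}).
\]
Substitute $X=\eps x$ and $Y=\eps^{\kappa_0}y$, and divide by $\eps^{s+l\kappa_0}$. As $\eps\to0^+$, the result converges to $x^sy^l$ uniformly on compact sets.

Thus $F$ is a locally uniform limit of equations of curves in $|\cL_{d\Delta}|$, and by density we may take these curves generic. The map $(x,y)\mapsto(\log z,\log w)$ is a real linear isomorphism. The map $(x,y)\mapsto(z,w)$ is injective on any given ball once $\eps$ is small. We conclude by stability of patterns.
\end{proof}

\begin{Corollary}\label{cor:stack}
Let $F^{(1)},\dots,F^{(q)}$ be polynomials with $\deg_yF^{(i)}\le m$ and $\deg_xF^{(i)}<\kappa_{i(m+1)-1}$. Choose a pattern of each. Their disjoint union occurs in a generic curve of $|\cL_{d\Delta}|$.
\end{Corollary}

\begin{proof}
Let $F$ and $\widehat F$ be polynomials with given patterns, and assume $\deg_yF\le m$. Choose $c$ so that the pattern of $\widehat F$ avoids $\{y=c\}$, and consider
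\[
F(x,y)+\eps^{1/2}y^{m+1}\widehat F(x,\eps y+c).
\]
This tends to $F$ as $\eps\to0^+$. After the substitution $y=\eta/\eps$ and multiplication by $\eps^{m+1/2}$, it tends to $\eta^{m+1}\widehat F(x,\eta+c)$. For small $\eps$ it therefore has disjoint copies of both patterns. Iterate, starting from $F^{(q)}$. Since $(\kappa_l)$ is non-increasing, Proposition \ref{prop:transfer} applies to the result.
\end{proof}

\subsection{Degeneration into floors}

A \emph{chain} is a sequence $P_0,\dots,P_m$ of polynomials in $x$. Its \emph{floors} are the rational functions $R_j=P_{j-1}/P_j$, for $1\le j\le m$. The chain is \emph{regular} if $P_0\cdots P_m$ has simple roots and each $R_j'$ takes non-real values at the zeros of $R_j$ and of $R_j''$. A chain of polynomials of degree at least $2$ can be made regular by an arbitrarily small perturbation. First make the zeros of $P_0\cdots P_m$ and of the $R_j'$ simple, then multiply the $P_j$ by generic constants close to $1$.

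Let the chain be regular. For $j<m$, the \emph{sign} of a root $a$ of $P_j$ is the sign of $\Im R_{j+1}'(a)$. If $0<j<m$, we call $a$ a \emph{joint}. It is a pole of $R_j$ and a zero of $R_{j+1}$.

For $1\le j<m$, the curve $\{x\in\bC: R_j'(x)\in\bR P^1\}$ is smooth away from the poles. At a pole it has an ordinary crossing, which bounds four sectors where the sign of $\Im R_j'$ alternates. Smooth the crossing so that the two sectors having the sign of the pole become connected through the pole. The complementary components of the smoothed curve are the \emph{cells} of floor $j$. Each cell is a planar surface and has a sign.

A root of $P_j$ with $1\le j\le m-2$ lies in a cell of floor $j$ and in a cell of floor $j+1$, both of its own sign. We say that it \emph{links} these two cells. A \emph{cluster} is a class of cells for the equivalence relation generated by links. It is \emph{closed} if its cells are bounded and its cells of floor $m-1$ contain no root of $P_{m-1}$.

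\begin{Proposition}\label{prop:floors}
For a regular chain and small $t>0$, the polynomial
\[
F_t(x,y)=\sum_{l=0}^m t^{l(l+1)/2}P_l(x)(-y)^l
\]
has a pattern with one region for each closed cluster. The region is obtained from the cells of the cluster by a connected sum at each joint. Its boundary circles, and the way they are shared with the other regions, are those of the cells.
\end{Proposition}

\begin{proof}
Put $y=t^{-j}\eta$. After rescaling, $F_t$ tends to $\eta^{j-1}(P_{j-1}-\eta P_j)$. Over a compact set that avoids the joints of floor $j$, the curve thus has a sheet converging to the graph $\eta=R_j(x)$. It remains to describe the neck at a joint $a$, say a root of $P_j$.

Put $u=1/\eta$ and $v=t\eta$, so that $uv=t$. With $P_l=0$ for $l\notin[0,m]$, the equation becomes
\[
P_j-uP_{j-1}-vP_{j+1}+\sum_{s\ge2}(uv)^{s(s-1)/2}\big((-u)^sP_{j-s}+(-v)^sP_{j+s}\big)=0 .
\]
Near $(x,u,v)=(a,0,0)$ it is solved by a holomorphic function $x=\Phi(u,v)=a+a_1u+a_2v+\cdots$, where $a_1\ne0$ and $a_2=1/R_{j+1}'(a)$. Fix a small $\rho>0$. The neck is the annulus $\{uv=t,\ |u|,|v|\le\rho\}$. It meets floor $j$ along $|u|=\rho$ and floor $j+1$ along $|v|=\rho$. In the coordinate $\zeta=u/\sqrt t$, the slope is a positive multiple of $1/\tau$, where
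\[
\tau=dx/dv=\partial_v\Phi-\zeta^2\partial_u\Phi .
\]

Fix a large $M$. For $|\zeta|\le1/M$, the function $\tau$ is close to $a_2$, so the slope has the sign of $a$. For $|\zeta|\ge M$, we have $\zeta\tau'/\tau=2+O(\rho+M^{-2})$, so $\{\tau\in\bR\}$ consists of four disjoint smooth arcs running out to $|u|=\rho$. In the remaining range, $\tau$ converges to $a_2-a_1\zeta^2$, which is real along a hyperbola because $a_2\notin\bR$.

The critical locus in the neck therefore consists of two arcs, without critical points of the slope, that cut off two discs. These discs close up separately the two sectors of floor $j$ whose sign differs from that of $a$. The rest of the neck connects the other two sectors to each other and to floor $j+1$. This is the smoothing that defines the cells, followed by a connected sum at $a$. A closed cluster involves only compact parts of floors and such necks, so it yields a tame region.
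\end{proof}

\section{Chains with prescribed stripes}\label{sec:frames}

Fix $m$ and signs $s_1,\dots,s_m\in\{\pm1\}$. All estimates in this section are uniform as a parameter $\nu$ tends to infinity. Put $\alpha_j=1$ for even $j$, $\alpha_j=i$ for odd $j$, and
\[
\xi_j=\alpha_jx,\qquad \Pi_j=\{x:|\Re\xi_j|\le3,\ |\Im\xi_j|\le3/2\}.
\]
For constants $\beta_j\in[0,2\pi]$ to be chosen below, define
\[
A_j=1+i(\xi_j-10)e^{-\nu(\xi_j+2)},\qquad B_j=1-ie^{\nu(\xi_j-2)+\beta_j},\qquad E_j=\prod_{l=1}^js_l\alpha_le^{-\nu\xi_l}.
\]
These entire functions are bounded by $e^{O(\nu)(1+|x|)}$. By Cauchy's estimates, truncating Taylor series gives polynomials $q_0,\dots,q_m$ of degree $O(\nu)$ with
\[
q_j=E_j\big(A_{j+1}B_j+O(e^{-20\nu})\big)\qquad\text{for }|x|\le5 .
\]
In particular,
\begin{equation}\label{eq:centre}
q_{j-1}/q_j=s_j\alpha_j^{-1}e^{\nu\xi_j}\big(1+O(e^{-\nu/3})\big)\qquad\text{for }|x|\le3/2 .
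\end{equation}
The exponential creates the stripes of floor $j$. The factors $A_j$ and $B_j$ will close their two ends.

We consider chains $P_j=q_jp_j$, where the $p_j$ are monic polynomials with roots in $Q$ such that
\begin{equation}\label{eq:far}
p_{j-1}/p_j=1+o(1)\qquad\text{for }|x|\ge1.45 .
\end{equation}
We always make the chain regular by a perturbation too small to affect any estimate. A band $\{|\Re\xi_j|\le3,\ |\Im\xi_j-h|\le\omega\}\subset\Pi_j$ is \emph{clear} for floor $j$ if $\nu\omega\ge4$ and, on the band,
\[
p_{j-1}/p_j=e^\Lambda,\qquad \Lambda'=o(\nu),\qquad \Im\Lambda=o(\nu\omega).
\]

\begin{Proposition}\label{prop:frame}
The $\beta_j$ can be chosen, independently of the $p_j$, so that the following holds for large $\nu$ and $1\le j<m$. Suppose that a cell of floor $j$ has sign $-s_j$ and contains a point of $Q$ lying between two disjoint clear bands. Then it is contained in the convex hull of these bands, and it contains no root of $q_{j-1}q_j$.
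\end{Proposition}

\begin{proof}
Write $\xi=\xi_j$. On a fixed neighbourhood of $\Pi_j$ we have $|\Re\xi_{j\pm1}|\le1.6$, so $A_{j+1}$ and $B_{j-1}$ equal $1+O(e^{-\nu/3})$. There,
\[
s_j\alpha_jR_j=\frac{e^{\nu\xi}+Z}{1+W}\,H,\qquad H=\frac{p_{j-1}}{p_j}\big(1+O(e^{-\nu/3})\big),
\]
with
\[
Z=i(\xi-10)e^{-2\nu}+O(e^{-10\nu}),\qquad W=-ie^{\nu(\xi-2)+\beta_j}\big(1+O(e^{-\nu})\big).
\]
The error terms are holomorphic and may be differentiated. By \eqref{eq:far}, $H=1+o(1)$ and $H'=o(1)$ where $|\Re\xi|\ge3/2$. Put $Y=e^{\nu\xi}H$. In $\Pi_j$ we obtain
\begin{align}
s_jR_j'&=\nu Y(1+o(1))+ie^{-2\nu}(1+o(1))&&\text{if }\Re\xi\le-\tfrac32,\label{eq:left}\\
s_jR_j'&=\nu Y(1+o(1))&&\text{if }|\Re\xi|\le\tfrac32,\text{ on a clear band},\label{eq:mid}\\
s_jR_j'&=\nu Y(1+W)^{-2}(1+o(1))&&\text{if }\Re\xi\ge\tfrac32,\ |W|\le1.\label{eq:right}
\end{align}
In the last range we also have $Y=ie^{2\nu-\beta_j}W(1+o(1))$.

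We first show that the roots of $q_{j-1}q_j$ in $\Pi_j$ have sign $s_j$. At a root of $q_{j-1}$ we have $e^{\nu\xi}=-Z$. Hence $\Re\xi=-2+o(1)$ and $Y=i(10-\xi)e^{-2\nu}(1+o(1))$, and the sign is $s_j$ by \eqref{eq:left}. At a root $a$ of $q_j$ we have $W=-1$, so $\nu\Re\xi=2\nu-\beta_j+o(1)$. The factors $A_{j+1}$, $A_{j+2}$ and $B_{j+1}$ equal $1+o(1)$ at $a$. Therefore
\[
R_{j+1}'(a)=P_j'(a)/P_{j+1}(a)=-\nu s_{j+1}\alpha_j\alpha_{j+1}^{-1}e^{\nu\xi_{j+1}}(1+o(1)).
\]
Since $\xi_{j+1}=\pm i\xi$, the argument of this number is a constant plus $\pm(2\nu-\beta_j)+o(1)$. We choose $\beta_j$ to make it $s_j\pi/2+o(1)$.

Next we surround the cell by a closed curve on which $\Im(s_jR_j')>0$, except at roots of $q_j$. The inequality holds on the side $\Re\xi=-3$ of $\Pi_j$, by \eqref{eq:left}. The set $|W|=1$ is an arc crossing $\Pi_j$ near $\Re\xi=2$. On it $W/(1+W)^2$ is positive or infinite, so the inequality follows from \eqref{eq:right}.

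On a clear band, $\arg Y=\nu\Im\xi+o(\nu\omega)$, and $\arg Y$ increases strictly with $\Im\xi$. As $\nu\omega\ge4>\pi$, the band contains a graph over $-3\le\Re\xi\le3$ along which $Y\in i\bR_{>0}$. Follow this graph from $\Re\xi=-3$ until $|W|=1$. The inequality holds along it by \eqref{eq:left}, \eqref{eq:mid} and \eqref{eq:right}, since $\arg W=o(1)$ in the last range.

The two graphs, the side and the arc enclose a domain that contains the given point. A cell of sign $-s_j$ cannot meet the boundary of this domain, nor contain a root of sign $s_j$.
\end{proof}

\section{Proof of Theorem \ref{thm:universal}}

Let $G$ be a weighted bipartite graph with vertices $1,\dots,V$ and weights $g_v$. Call its two classes of vertices negative and positive. Apply Section \ref{sec:frames} with
\[
m=5,\qquad (s_1,\dots,s_5)=(+,+,-,-,+),\qquad p_j=1,
\]
and with $\nu$ equal to $20V$ plus a large constant. Put $h_v=(4\pi v-\pi/2)/\nu$.

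By \eqref{eq:centre}, we have $R_j'=s_j\nu e^{\nu\xi_j}(1+o(1))$ on $Q$. For $1\le j\le4$, the segment $Q\cap\{\Im\xi_j=h_v\}$ thus lies in a cell $S_j(v)$ of sign $-s_j$. The bands of half-width $4/\nu$ centred at $h_v\pm2\pi/\nu$ are clear. By Proposition \ref{prop:frame}, the cells $S_j(v)$ are bounded, pairwise distinct and free of joints. They are negative for $j=1,2$ and positive for $j=3,4$. The point $h_v+ih_u$ lies in each of
\[
S_1(v),\quad S_2(u),\quad S_3(v),\quad S_4(u).
\]

We now describe a local modification at a point $x_0$ close to $h_v+ih_u$. Replace each $P_j$ with $(x-a_j)P_j$, where $a_j=x_0+\eps\tau_j$, the $\tau_j$ are distinct and $\eps>0$ is small. At its new zero $a_{j-1}$, the new floor $\widetilde R_j$ has derivative
\[
\frac{R_j(x_0)}{\eps(\tau_{j-1}-\tau_j)}(1+O(\eps)).
\]
We can therefore prescribe the signs of the four new joints $a_1,\dots,a_4$.

Away from $x_0$, the function $\widetilde R_j$ tends to $R_j$, and the bounded cells persist. On a small disc about $x_0$,
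\[
\widetilde R_j'=R_j'+O(\eps)-\frac{\eps\, c_j}{(x-a_j)^2},\qquad c_j=R_j(a_j)(\tau_j-\tau_{j-1}).
\]
Here $c_j$ has a non-zero limit and $R_j'(x_0)\notin\bR$. Rescaling $x-a_j$ by $\sqrt\eps$ shows that $\{\widetilde R_j'\in\bR P^1\}$ meets the disc in a small figure eight with crossing $a_j$. Its two lobes have the sign opposite to that of the surrounding cell $S$. Consequently:
\begin{itemize}
\item The pole $a_j$ lies in $S$ if it has the sign of $S$. Otherwise it joins the two lobes into one cell $D_j$, a disc surrounded by $S$.
\item The zero $a_{j-1}$ lies in $S$ if it has the sign of $S$, and in a lobe otherwise.
\end{itemize}

We perform the following modifications at pairwise distinct points, and then make the chain regular again.

For each vertex $v$, perform $g_v+1$ modifications near $h_v+ih_v$ with signs $(-,+,+,-)$. In each of them, $a_1$ links $S_1(v)$ to $S_2(v)$, and $a_3$ links $S_3(v)$ to $S_4(v)$. The joint $a_2$ links $S_3(v)$ to a disc $D_2$ surrounded by $S_2(v)$. The joint $a_4$ lies in a disc $D_4$.

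For each edge from a negative vertex $u$ to a positive vertex $v$, perform one modification near $h_v+ih_u$ with signs $(+,+,-,-)$. Then $a_2$ links $S_3(v)$ to a disc $D_2$ surrounded by $S_2(u)$. The joint $a_1$ links $D_2$ to a disc $D_1$ surrounded by $S_1(v)$. The joints $a_3$ and $a_4$ lie only in the discs $D_3$ and $D_4$.

For each $v$ we obtain two closed clusters. The first, $U_v^-$, consists of $S_1(v)$ and $S_2(v)$. The second, $U_v^+$, consists of $S_3(v)$, $S_4(v)$ and some discs $D_1$, $D_2$. In both, two planar cells are linked $g_v+1$ times and the other links create no cycle. So both give regions of genus $g_v$. For $u\ne v$, the circles shared by $U_u^-$ and $U_v^+$ are the boundaries of the discs $D_2$ that come from edges from $u$ to $v$.

Keep $U_v^-$ for negative $v$ and $U_v^+$ for positive $v$. By Proposition \ref{prop:floors}, we obtain a pattern with graph $G$. Its polynomial has degree $5$ in $y$, and its degree in $x$ is at most a constant times the size of $G$. With $\delta=1/10$, condition \eqref{eq:kappa} gives $\kappa_5\ge g/(2L)$. Proposition \ref{prop:transfer} now proves the theorem for large $d$. Decreasing $c$ makes the statement empty for the remaining $d$.\qed

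\section{Proof of Theorem \ref{thm:count}}

The upper bound is Lemma \ref{lem:upper}. For the lower bound, fix $m\ge4$ and an even integer $r\ge10$. Implied constants may depend on them. For a large integer $b$, put
\[
n=b^r,\qquad \nu=b^{r-1},\qquad \lambda=b^{2-r},\qquad \mu=b^{r-4}.
\]
We apply Section \ref{sec:frames} with all $s_j=+1$ and with polynomials $p_j$ of degree $n$. Since $\nu=o(n)$, the $q_j$ take up a negligible part of the degree.

\subsection{Placing the joints}

Divide $Q$ into $\mu^2$ equal squares, and move each point of a net to the centre of its square. The $n$ points remain distinct, because $\sqrt n$ divides $\mu$. Each resulting set comes from at most $b^{8n}$ nets.

For such a set $X$, put $p_X=\prod_{a\in X}(x-a)$. For $|x|\ge1.43>\sqrt2$,
\[
\log\big(p_X/x^n\big)=-\sum_{s\ge1}\frac{1}{sx^s}\sum_{a\in X}a^s .
\]
Up to $o(1)$, this function is determined by the first $O(\log n)$ power sums, known to precision $1/n$. These data take $\exp(O(\log^2n))$ values. By \eqref{eq:nets} and the pigeonhole principle, there is a family $\cX$ of such sets with
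\begin{equation}\label{eq:entropy}
\log|\cX|\ge(1-8/r)\,n\log n-O(n)
\end{equation}
and with $p_X/p_{X'}=1+o(1)$ on $|x|\ge1.43$ for all $X,X'\in\cX$.

\begin{Lemma}\label{lem:field}
Let $X,X'\in\cX$. Move their points by at most $2\lambda$, so that the $2n$ resulting points are at least $\lambda/2$ apart. Put $\epsilon_a=1$ for the points coming from $X$ and $\epsilon_a=-1$ for the others.
\begin{enumerate}
\item[(a)] For every $x$, with sums over $|x-a|\ge\lambda/4$,
\[
\sum\frac{\epsilon_a}{x-a}=O(1/\lambda)=O(\nu/b),\qquad \sum\frac1{|x-a|^2}=O(\nu^2/b^2).
\]
\item[(b)] If the two moved sets are the roots of $p_{j-1}$ and $p_j$, then the bands of half-width $1/(2\mu)$ centred at $-1+2l/\mu$, $0\le l\le\mu$, are clear for floor $j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Each of the $n$ square boxes of side $2/\sqrt n$ contains one point of each set. The $O(1)$ boxes near $x$ contribute $O(1/\lambda)$ and $O(1/\lambda^2)$ to the two sums. In any other box the two terms of the first sum cancel up to $O(n^{-1/2}|x-a|^{-2})$. These boxes contribute $O(\sqrt n\log n)$ and $O(n\log n)$ in total, which is smaller.

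(b) We may assume that the band is horizontal. It lies at distance at least $1/(4\mu)$ from all the points. On it, put $\Lambda=\sum\epsilon_a\log(x-a)$ with the principal branch. Part (a) gives $\Lambda'=o(\nu)$.

We estimate $\Im\Lambda$ first for the unmoved points. Those above the band lie in a rectangle at distance at least $1/(4\mu)$ from $x$, and so do those below. On such a rectangle $\varphi(a)=\arg(x-a)$ is smooth. Write $\varphi(a)$ as its value at a corner, plus integrals of $\partial_1\varphi$ and $\partial_2\varphi$ along the adjacent sides, plus the integral of $\partial_1\partial_2\varphi$ over the rectangle spanned by the corner and $a$. Sum over $a$ and use the bound $4rb$ of Section \ref{sec:nets}, which remains valid for $X$ and $X'$. This gives the Koksma--Hlawka inequality
\[
\Big|\sum\epsilon_a\varphi(a)\Big|\le4rb\Big(\pi+\int|\partial_1\varphi|+\int|\partial_2\varphi|+\iint|\partial_1\partial_2\varphi|\Big).
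\]
The line integrals are at most $\pi$, and $|\partial_1\partial_2\varphi|\le|x-a|^{-2}$. The right-hand side is thus $O(b\log n)$.

Moving the points changes $\Im\Lambda$ by $O(\lambda\sum|x-a|^{-1})=O(\lambda n)=O(b^2)$. As $\nu/\mu=b^3$, the band is clear.
\end{proof}

Fix an arbitrary sequence $X_0,\dots,X_m\in\cX$.

\begin{Lemma}\label{lem:tuning}
For large $b$, the points of each $X_j$ can be moved by at most $2\lambda$ so that the resulting sets $\widetilde X_j$ and the polynomials $p_j=p_{\widetilde X_j}$ have the following properties. The points of $\widetilde X_{j-1}\sqcup\widetilde X_j$ are at least $\lambda/2$ apart, condition \eqref{eq:far} holds, and for $a\in\widetilde X_j$,
\begin{align*}
\arg R_{j+1}'(a)&=\pi/2+o(1)&&\text{if }0\le j\le m-2,\\
\arg R_{j+1}'(a)&=-\pi/2+o(1)&&\text{if }j=m-1,\\
\arg\big(\alpha_j^2\res_aR_j\big)&=-\pi/2+o(1)&&\text{if }1\le j\le m-1.
\end{align*}
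\end{Lemma}

\begin{proof}
We move the points twice, each time by independent random amounts $\delta_a$ with mean zero and $|\delta_a|\le\lambda$. On $|x|\ge1.43$, such a move changes $\log p_j$ by $-\sum\delta_a/(x-a)+O(n\lambda^2)$. The expected mean square of this sum on the circle $|x|=1.43$ is $O(n\lambda^2)=o(1)$. By Cauchy's formula, the move preserves \eqref{eq:far} with probability tending to $1$.

The first move takes $\delta_a=\pm\lambda$ for odd $j$ and $\delta_a=0$ for even $j$. Fix an outcome that preserves \eqref{eq:far}. Points of consecutive sets are now at least $\lambda$ apart.

The second move has $|\delta_a|\le9/\nu=o(\lambda)$. Let $a$ belong to the $j$-th set. By \eqref{eq:centre}, the move changes the logarithm of $\res_aR_j=P_{j-1}(a)/P_j'(a)$ by
\begin{equation}\label{eq:shift}
\nu\alpha_j\delta_a+\sum_{a'\ne a}\epsilon_{a'}\log\Big(1+\frac{\delta_a-\delta_{a'}}{a-a'}\Big)+o(1),
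\end{equation}
where $a'$ runs over the roots of $p_{j-1}p_j$. The logarithm of $R_{j+1}'(a)$ changes by the same expression with $j+1$ in place of $j$.

Ignore the sum in \eqref{eq:shift} for the moment. Since $\{\alpha_j,\alpha_{j+1}\}=\{1,i\}$, the required arguments then prescribe $\nu\Re\delta_a$ and $\nu\Im\delta_a$ modulo $2\pi$. For $j=0$ and $j=m$, choose the missing congruences arbitrarily. The admissible $\delta_a$ form a translate of the lattice $(2\pi/\nu)\bZ[i]$. Take a fundamental square of this translate that contains $0$, and let $\delta_a$ be a random vertex of it, with mean zero.

It remains to show that all the ignored sums are $o(1)$. By Lemma \ref{lem:field}(a), each equals
\[
-\sum_{a'\ne a}\frac{\epsilon_{a'}\delta_{a'}}{a-a'}+O(1/b).
\]
The terms are independent with mean zero, and the squares of their bounds add up to $O(b^{-2})$. By Hoeffding's inequality, their sum exceeds $b^{-1/2}$ in modulus with probability at most $4e^{-cb}$, for a constant $c>0$. There are only $O(b^r)$ sums, so a suitable outcome exists.
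\end{proof}

\subsection{The clusters}

We work with the chain $P_j=q_jp_j$ given by Lemma \ref{lem:tuning}. For $a\in Q$ away from the grid lines, let $\iota_j(a)\in\{1,\dots,\mu\}$ be the index of its row if $j$ is even, and of its column if $j$ is odd. The pair $(\iota_j(a),\iota_{j+1}(a))$ determines a point $a\in X_j$, and it is unchanged by the moves above.

\begin{Proposition}\label{prop:record}
One can assign an \emph{address} $(j,\iota)$ to $O(\nu)$ closed clusters so that the following holds. For all but $O(\nu)$ pairs $(j,a)$ with $1\le j\le m-3$ and $a\in X_j$, some closed cluster with at most $2^m$ boundary circles is adjacent to clusters with addresses $(j,\iota_j(a))$ and $(j+1,\iota_{j+1}(a))$.
\end{Proposition}

\begin{proof}
\emph{Critical points.} Fix $1\le j\le m-1$. Near $a\in\widetilde X_{j-1}\cup\widetilde X_j$, use the coordinate $\zeta=\nu\alpha_j(x-a)$. By \eqref{eq:centre} and Lemma \ref{lem:field}(a), we have $\partial_\zeta\log R_j=\pm1/\zeta+1+O(1/b)$ for bounded $\zeta$. By Lemma \ref{lem:tuning}, a positive multiple of $R_j'$ therefore converges, uniformly in $a$, to
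\begin{equation}\label{eq:models}
i(1+\zeta)e^\zeta\quad\text{if }a\in\widetilde X_{j-1},\qquad\qquad -i\,\frac{(\zeta-1)e^\zeta}{\zeta^2}\quad\text{if }a\in\widetilde X_j .
\end{equation}
The first model has the critical point $-2$, with value $-ie^{-2}$. The second has the critical points $1\pm i$, with values $-ie^{1\pm i}/2$. These three values lie in the lower half-plane.

This gives $3n$ critical points of $R_j'$ with values in the lower half-plane. The double poles in $\widetilde X_j$ give $n$ more critical points. As $\deg R_j'\le2n+O(\nu)$, the Riemann--Hurwitz formula leaves only $O(\nu)$ others on $\bC P^1$, counted with multiplicity.

\emph{Petals.} Call \emph{petal} a component of the preimage of the upper half-plane under $R_j':\bC P^1\to\bC P^1$. A petal is \emph{simple} if it has degree $1$ and its closure avoids $\infty$ and the roots of $q_{j-1}q_j$. A petal of degree $e$ contains at least $e-1$ critical points. The number of petals whose closure contains a given point is at most the local degree of $R_j'$ there. This local degree is $O(\nu)$ at $\infty$ and at most $2$ at a pole, and a zero of $R_j$ lies in the closure of at most one petal. Hence the non-simple petals have total degree $O(\nu)$.

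A petal of degree $e$ has at most $e$ poles and $e$ zeros of $R_j'$ on its boundary. The first model in \eqref{eq:models} maps $[-1,0]$ diffeomorphically onto the segment $[0,i]$. So the petal containing $a\in\widetilde X_{j-1}$ has on its boundary a zero of $R_j'$ within $2/\nu$ of $a$. It follows that a petal of degree $e$ contains at most $e$ points of $\widetilde X_{j-1}$.

\emph{Positive cells.} Call a positive cell \emph{good} if all its petals are simple, and \emph{bad} otherwise. The closure of a simple petal is a closed disc with exactly one pole, which lies in $\widetilde X_j$. This pole is positive for $j\le m-2$ and negative for $j=m-1$. A good cell thus consists of two simple petals and their common pole if $j\le m-2$, and of one simple petal if $j=m-1$. In either case it is a bounded disc. It has at most one link to the floor above and at most two links to the floor below.

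A simple petal in a bad cell shares its pole with a non-simple petal. Hence the petals of the bad cells have total degree $O(\nu)$. In particular, the bad cells contain $O(\nu)$ joints.

The good cells and the links between them form a forest, and each tree of this forest has fewer than $2^m$ vertices. Only $O(\nu)$ trees are linked to a bad cell. Every other tree is a closed cluster with fewer than $2^m$ boundary circles. Therefore all but $O(\nu)$ points of $\widetilde X_1,\dots,\widetilde X_{m-3}$ are joints of such clusters.

\emph{Negative cells.} Consider the outer boundary circle of a bounded negative cell. The positive cell across it surrounds the negative cell, so it is bad. The function $R_j'$ runs monotonically around $\bR P^1$ along the circle, so the circle contains a zero of $R_j'$. The bad cells have $O(\nu)$ zeros on their boundaries. Hence there are $O(\nu)$ bounded negative cells.

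Let $j\le m-2$. The clear bands of Lemma \ref{lem:field}(b) leave $\mu$ gaps in $Q$, one for each value of $\iota_j$. By Proposition \ref{prop:frame}, a negative cell of floor $j$ that meets the $\iota$-th gap is bounded, meets no other gap, and contains no root of $q_{j-1}q_j$. The roots of $p_{j-1}p_j$ are positive, so the cell has no joint. It is a closed cluster by itself, and we give it the address $(j,\iota)$.

Finally, let $a\in\widetilde X_j$ with $1\le j\le m-3$. On floor $j$, the cell of $a$ is adjacent to a negative sector at $a$. On floor $j+1$, the cell of $a$ has a boundary point within $2/\nu$ of $a$. Since $\nu/\mu\to\infty$, the negative cells found in this way meet the gaps that contain $a$. They have the required addresses.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Fix $0<\delta<1/m$ and choose $k$ as in \eqref{eq:kappa}. Put $K_i=\kappa_{i(m+1)-1}$ for $i\ge1$. Since $(\kappa_l)$ is non-increasing,
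\[
(m+1)\sum_iK_i\ge\sum_{l\ge m}\kappa_l\ge(1-m\delta)g .
\]
At most $L$ of the $K_i$ are non-zero. Discarding those below $g/\log g$ changes the sum by $o(g)$.

For each remaining $i$, choose $b$ as large as possible so that the chains above, of degree $n+O(\nu)$, have degree less than $K_i$. Denote the corresponding $n$ and $\cX$ by $n_i$ and $\cX_i$. Then $n_i\sim K_i$, $\log n_i\sim\log g$, and $\nu\le g^{1-1/r}$.

A \emph{datum} is a choice, for each $i$, of $X_1,\dots,X_{m-3}\in\cX_i$. By \eqref{eq:entropy}, the logarithm of the number of data is at least
\begin{equation}\label{eq:data}
\Big(\big(1-\tfrac8r\big)\,\frac{m-3}{m+1}\,(1-m\delta)-o(1)\Big)\,g\log g .
\end{equation}
Given a datum, complete each sequence arbitrarily to $X_0,\dots,X_m$ and form the chain of Lemma \ref{lem:tuning}. Proposition \ref{prop:floors} and Corollary \ref{cor:stack} give a generic curve in $|\cL_{d\Delta}|$ in which the closed clusters of all these chains appear as regions.

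We claim that at most $e^{O(g)}$ data lead to a given dual graph $G$. By Proposition \ref{prop:record}, the datum can be recovered from $G$ and three lists:
\begin{enumerate}
\item the vertices that carry an address, with their addresses and indices $i$;
\item the exceptional pairs $(j,a)$, with their indices $i$;
\item for each vertex of degree at most $2^m$, the ordered pairs of its neighbours that record a non-exceptional pair $(j,a)$.
\end{enumerate}
The first two lists have $O(g^{1-1/r})$ entries, each with $g^{O(1)}$ possible values. They can be chosen in $e^{o(g)}$ ways. The third involves a bounded number of choices at each of the $O(g)$ vertices. This proves the claim.

Thus \eqref{eq:data} is also a lower bound for $\log N(d\Delta)$. Taking $r$ and $m$ large, and then $\delta$ small, completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:patchwork}]
In \cite[Theorem 1]{LR}, each polygon $P$ of the subdivision carries a generic curve. Its points on the toric divisors, which we call marked, lie on its Log-critical locus. The patchworked pair is obtained by connected sums of pairs, respecting orientations, at the marked points that are matched across the interior edges.

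There are $e^{O(g)}$ subdivisions, because $s$ points in the plane support $e^{O(s)}$ crossing-free straight-line graphs \cite{ACNS}. Let $P$ be a polygon of a subdivision, with $a=2\vol(P)$ and with sides of lattice lengths $\ell_1,\ell_2,\dots$. By Lemma \ref{lem:upper}, its curve has at most $a^{g(P)}e^{O(a)}$ possible oriented types. The $\sum\ell_e\le a+2$ marked points can be distributed among the circles in $e^{O(a)}$ ways.

The number of ways to assign the marked points to the sides is a multinomial coefficient. It is at most $2^{\sum e\ell_e}$, since $\sum2^{-e}\le1$. Each side is parallel to at most one other, and the areas of the parallelograms spanned by pairs of sides add up to $\vol(P-P)$. The Rogers--Shephard inequality $\vol(P-P)\le6\vol(P)$ therefore gives $\sum e\ell_e\le2\sum\ell_e+3a=O(a)$.

Across an interior edge of lattice length $\ell$ there are $\ell!\le(2A)^{\ell-1}$ matchings. The exponents $g(P)$ and $\ell-1$ count distinct interior lattice points of $d\Delta$, so they add up to at most $g$. This gives the bound $A^ge^{O(g)}$. The last assertion follows from Theorem \ref{thm:count}.
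\end{proof}

\section{Proof of Theorem \ref{thm:contour}}

The next lemma produces quadratically many solutions from two transverse families of nodal lines, in the spirit of Wilmshurst's harmonic polynomials \cite{Wil}.

\begin{Lemma}\label{lem:grid}
For large $M$ there is a polynomial $\psi$ of degree $O(M)$ such that the system $\Re\psi=\Im\psi'=0$ has at least $M^2/10$ non-degenerate solutions with pairwise distinct real parts.
\end{Lemma}

\begin{proof}
A Taylor polynomial $\psi$ of $e^{ix}+e^{(1+2i)x-3M}$, of suitable degree $O(M)$, satisfies
\[
\psi=e^{ix}(1+u),\qquad u=e^{(1+i)x-3M}(1+o(1))=o(1)\qquad\text{for }|x|\le M+1 .
\]
Then $\psi'/\psi=i+u'/(1+u)$. The system says that $\psi$ and $\psi'/\psi$ are purely imaginary. Equivalently, both
\[
\Theta_1=\Re x+\arg(1+u)\quad\text{and}\quad\Theta_2=\arg\frac{u'}{1+u}=\Re x+\Im x+\frac\pi4+o(1)
\]
lie in $\pi/2+\pi\bZ$. On $|x|\le M$, the map $(\Theta_1,\Theta_2)$ is $C^1$-close to an affine map of determinant $1$. This gives $(1/\pi+o(1))M^2$ non-degenerate solutions.

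Solutions with different $\Theta_1$ have different real parts. At any solution, $\arg u\equiv\pi/4+o(1)$ modulo $\pi$, so $|\Re x-\Theta_1|\sim|u|/\sqrt2$. For two solutions with the same $\Theta_1$, the values of $|u|$ differ by a factor of at least $e^{\pi-o(1)}$. Their real parts are therefore different as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contour}]
Put $k=\lfloor d/n\rfloor$, $\eps'=\eps^{k^n}$, and
\[
z_1=e^{\eps x_1},\qquad z_j=z_{j-1}^k\,e^{\eps'x_j}\quad(2\le j\le n).
\]
Up to a linear isomorphism of $\bR^n$, the map $\Log$ becomes $x\mapsto\Re x$. The monomials with all exponents less than $k$ equal $e^{a\eps x_1}+O(\eps')$, for $0\le a<k^n$. As in Proposition \ref{prop:transfer}, their combinations approximate every polynomial in $x_1$ of degree less than $k^n$, as $\eps\to0^+$. Moreover $(z_j-z_{j-1}^k)/\eps'\to x_j$, and $2k\le d$.

Take $\psi$ from Lemma \ref{lem:grid}, with $M$ a small multiple of $k^n$. The hypersurface
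\[
x_n=\psi(x_1)+x_2^2+\dots+x_{n-1}^2
\]
is then a locally uniform limit of hypersurfaces of degree $d$ in $(\bC^*)^n$. On it, the critical locus of $\Re$ is given by $\Im\psi'(x_1)=0$ and $\Im x_j=0$ for $1<j<n$. Add the equations $\Re x_2=\dots=\Re x_n=0$ of a line. Each solution $x_1$ from Lemma \ref{lem:grid}, with $x_2=\dots=x_{n-1}=0$, is a non-degenerate solution of the full system. These solutions have distinct images in $\bR^n$.

They persist under small perturbations of the hypersurface and of the line. A generic nearby line is transverse to the whole contour, which is subanalytic of dimension at most $n-1$. The $\bR$-degree is therefore at least $M^2/10\ge cd^{2n}$.

For the cusps, let $n=2$ and approximate instead the graph $x_2=\phi(x_1)$, where $\phi'=i\psi$. Write $x_1=\sigma+i\eta$ and $h=\Re\phi$. On the graph, $\Re$ is the map $(\sigma,\eta)\mapsto(\sigma,h)$, and
\[
\partial_\eta h=-\Re\psi,\qquad\partial_\eta^2h=\Im\psi'.
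\]
A non-degenerate common zero of these two functions is a Whitney cusp. Lemma \ref{lem:grid} gives at least $cd^4$ of them with distinct images. Whitney cusps are stable, so they persist on a nearby generic curve of degree $d$.
\end{proof}

\end{document}
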